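# Discrete series and tensor product decomposition for the split real quantum group $\mathcal U_q(\mathfrak{sl}(2,\mathbb R))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positive representations quantize only the totally positive part of $SL(2,\mathbb R)$, and their tensor products contain no discrete series. For every $q=e^{\pi ib^2}$, $b>0$, we place them inside the representation theory of a locally compact quantum group in which $E$ and $F$ take both signs, and which plays the role of the universal cover of $SL(2,\mathbb R)$. We construct its principal and discrete series and prove that they carry the regular representation. We decompose the tensor product of two principal series into a continuous part and finitely many discrete series. The parameters agree with the Maldacena–Ooguri spectrum of the $SL(2,\mathbb R)$ WZW model, including the upper bound on the spin. The known decomposition for positive representations is the top weight space of our formula.

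**Keywords.** Split real quantum groups, discrete series, tensor product, quantum dilogarithm

## 1 Introduction

Let $q=e^{\pi ib^2}$ with $b>0$. In the positive representations $\mathcal P_\lambda$ of $\mathcal U_q(\mathfrak{sl}(2,\mathbb R))$, the generators act by positive self-adjoint operators on $L^2(\mathbb R)$. Ponsot and Teschner [PT] proved that
$$\mathcal P_{\lambda_1}\otimes\mathcal P_{\lambda_2}\simeq\int^\oplus_{\mathbb R_+}\mathcal P_\lambda\,d\mu(\lambda),\tag{1.1}$$
and Ip [Ip] derived the intertwiner from the Clebsch–Gordan coefficients of the compact quantum group. Later, Schrader and Shapiro [SS1, SS2] extended (1.1) to type $A_n$, and the totally positive groups of classical type were realized as locally compact quantum groups [DSSV, DJM].

Formula (1.1) differs from its classical counterpart, as is pointed out at the end of Section 5 of [Ip]. A tensor product of two principal series of $SL(2,\mathbb R)$ contains the continuous spectrum twice, together with discrete series [Pu, Re]. The totally positive quantum group has no discrete series and is not a deformation of $SL(2,\mathbb R)$; see [Ma]. A theory with discrete series exists for real $q$ [KK, GKK]. For $|q|=1$ one must allow $E$ and $F$ to take both signs. Such representations were studied by Schmüdgen [Sc], but then $E\otimes1+K\otimes E$ is not essentially self-adjoint. Woronowicz [W1] described its extensions, and Woronowicz and Zakrzewski [WZ] made a coassociative choice for the Borel part when $b^{-2}\in\{6,10,14,\dots\}$. We know of no Plancherel theorem or tensor product decomposition at $|q|=1$ beyond the positive sector.

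In this paper we prove both. We adjoin an integer-valued primitive generator $N$, which makes the extensions coassociative for all $b$, and take the Drinfeld double. For $w\in\mathbb Z$ and $\theta\in\mathbb R/\mathbb Z$ define the finite set
$$J(w,\theta)=\Big\{j:\ \tfrac12<j<\tfrac12+\tfrac1{2b^2},\quad j+\tfrac{w}{2b^2}\equiv\theta \pmod{\mathbb Z}\Big\}.$$

**Main Theorem.** *For every $b>0$ there is a locally compact quantum group $\mathbb D_b$ with pairwise inequivalent irreducible unitary representations*
$$\Pi^w_{\lambda,\theta}\quad(w\in\mathbb Z,\ \lambda>0,\ \theta\in\mathbb R/\mathbb Z),\qquad D^w_j\quad\big(w\in\mathbb Z,\ \tfrac12<j<\tfrac12+\tfrac1{2b^2}\big),$$
*the principal and the discrete series, with the following properties.*

1. *The generators of $\mathcal U_q(\mathfrak{sl}(2,\mathbb R))$ act on $\Pi^w_{\lambda,\theta}$ by self-adjoint operators, and the top eigenspace of $N$ is $\mathcal P_\lambda$.*
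2. *With $w=w_1+w_2$ and $\theta=\theta_1+\theta_2$,*
$$\Pi^{w_1}_{\lambda_1,\theta_1}\otimes\Pi^{w_2}_{\lambda_2,\theta_2}\simeq\int_{\mathbb R_+}^\oplus\big(\Pi^{w+1}_{\lambda,\theta}\oplus2\,\Pi^{w}_{\lambda,\theta}\oplus\Pi^{w-1}_{\lambda,\theta}\big)d\lambda\ \oplus\bigoplus_{j\in J(w,\theta)}D^w_j\ \oplus\bigoplus_{j\in J(w-1,\theta)}D^{w-1}_j.$$
3. *If $j_2\in J(w_2,\theta_2)$, then*
$$\Pi^{w_1}_{\lambda_1,\theta_1}\otimes D^{w_2}_{j_2}\simeq\int_{\mathbb R_+}^\oplus\big(\Pi^{w+1}_{\lambda,\theta}\oplus\Pi^{w}_{\lambda,\theta}\big)d\lambda\ \oplus\bigoplus_{j\in J(w,\theta)}D^w_j.$$
*A tensor product of two discrete series is also a direct integral of principal and discrete series.*
4. *The regular representation of $\mathbb D_b$ is quasi-equivalent to the direct integral of all these representations, twisted by a one-parameter group of characters, with Lebesgue measure in the continuous parameters.*

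The characters in (4) come from the second copy of the Cartan subgroup, which is present in any Drinfeld double.

The proof uses successive conjugations by quantum dilogarithms, as in [NT, Ip, SS1], with Woronowicz's matrix-valued function in place of Faddeev's. A version of Mackey's tensor product theorem reduces everything to a family of Gelfand–Graev representations. Their continuous spectrum is generated by an extreme weight space, where the known positive theory applies. The remainder is the kernel of two lowering operators, which we compute explicitly.

The paper is organized as follows. Section 2 collects the analytic tools. Section 3 constructs the quantum group, and Section 4 its principal series. Section 5 decomposes the Gelfand–Graev representations, and Section 6 completes the proof of the Main Theorem. Section 7 compares the result with the classical group and with the WZW model.

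## 2 Preliminaries

For real linear combinations of positions and momenta write $\{a,a'\}=2\pi i[a,a']$. Commutation relations are meant in Weyl form, so that $e^{2\pi isa}a'e^{-2\pi isa}=a'+s\{a,a'\}$. Throughout, $\{p,x\}=1$, and $\mathcal W$ is the span of the functions $x^me^{-ax^2+sx}$ with $a>0$, $s\in\mathbb C$. This space is Fourier invariant and is a core for the exponentials of $x$ and of $p$. We fix
$$h=\tfrac1{2b},\quad Q=b+b^{-1},\quad c_b=\tfrac{iQ}2,\quad\eta=e^{\pi ih^2},\quad\alpha=-i\eta,\quad\zeta=\bar\alpha^2=-\eta^{-2}.$$

### 2.1 The quantum dilogarithm

Faddeev's function is
$$\Phi(y)=\exp\int_{\mathbb R+i0}\frac{e^{-2iys}\,ds}{4s\sinh(bs)\sinh(s/b)}.$$
We recall its properties from [FKV] and [SS2, §2]. It is meromorphic, with poles at $c_b+imb+im'/b$ for $m,m'\ge0$, and zeros at the opposite points. It satisfies
$$\Phi(y-\tfrac{ib^{\pm1}}2)=(1+e^{2\pi b^{\pm1}y})\Phi(y+\tfrac{ib^{\pm1}}2),\quad\Phi(y)\Phi(-y)=\Phi(0)^2e^{\pi iy^2},\quad\overline{\Phi(y)}\Phi(\bar y)=1.\tag{2.1}$$
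In horizontal strips, $\Phi(y)=1+O(e^{2\pi\delta\operatorname{Re}y})$ as $\operatorname{Re}y\to-\infty$, for any $\delta<\min(b,b^{-1})$. Hence $|\Phi(y+ic)|\asymp e^{-2\pi cy}$ as $y\to+\infty$. The pentagon relation is
$$\Phi(p)\Phi(x)=\Phi(x)\Phi(p+x)\Phi(p).\tag{2.2}$$
With $\zeta_0=e^{\pi i(1-4c_b^2)/12}$,
$$\Phi(y)=\zeta_0\!\int_{\mathbb R+i0}\!e^{-\pi i\tau^2}\Phi(c_b-\tau)e^{2\pi i\tau y}d\tau,\qquad\frac1{\Phi(y-c_b)}=\zeta_0\!\int_{\mathbb R+i0}\!\Phi(c_b-\tau)e^{2\pi i\tau y}d\tau.\tag{2.3}$$
These formulas hold for $0<\operatorname{Im}y<Q/2$, and as distributions on the boundary of this strip.

**Theorem 2.1** ([Ka], [SS2]). *Let $Q(u)=\Phi(u-p)\Phi(u+x)\Phi(u+p)$ and $\Lambda_\lambda(u)=\Phi(u+\lambda)\Phi(u-\lambda)$. There is a unitary $L^2(\mathbb R)\to L^2(\mathbb R_+,d\lambda)$ which carries $Q(u)$ to multiplication by $\Lambda_\lambda(u)$ for all real $u$.*

This is the diagonalization of the $\mathfrak{gl}_2$ Baxter operator by the $b$-Whittaker transform, with the center of mass removed. The unitary is Kashaev's transformation, which also underlies (1.1).

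### 2.2 Imaginary shifts

Call a function $\varphi$ on $\mathbb R$ *moderate* if $e^{-C|y|}\varphi\in L^2$ for some $C$.

**Lemma 2.2.** *For moderate $\varphi_0,\varphi_1$ the following are equivalent.*

(a) *$\int\varphi_1(y)v(y+ih)\,dy=\int\varphi_0(y)v(y)\,dy$ for all $v\in\mathcal W$.*

(b) *$\varphi_0$ and $\varphi_1$ are the boundary values of a function holomorphic in $0<\operatorname{Im}y<h$ which is uniformly moderate on horizontal lines.*

*In this case we write $\varphi_1=\varphi_0(\cdot+ih)$. For $\varphi_0,\varphi_1\in L^2$, this means that the self-adjoint shift operator maps $\varphi_0$ to $\varphi_1$.*

*Proof.* The last assertion follows from (a), since $\mathcal W$ is a core. Cauchy's theorem gives (b)⇒(a). If (a) holds, then $e^{-\delta y^2}\varphi_0$ is in the domain of the shift for every $\delta>0$, so it continues to a function of Hardy class in the strip. Apply the three lines theorem to $e^{-\delta y^2}\varphi_0(y)\cosh^{-m}(\pi y/4h)$ with $m$ large, and let $\delta\to0$. ∎

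By (b), such a relation may be multiplied or divided by $\Phi(u+y)$ for real $u$. Indeed, $\Phi^{\pm1}$ is holomorphic with at most exponential growth in the closed strip.

### 2.3 The signed dilogarithm

Put $t(y)=\Phi(y+ih)$ and $r(y)=e^{2\pi hy}t(y)$, so that $|t|^2+|r|^2=1$ on $\mathbb R$. Define
$$\Psi(y,0)=\Phi(y),\qquad\Psi(y,\pm1)=t(y)\pm ir(y).$$
For commuting self-adjoint operators $y,\rho$ with $\rho^3=\rho$, the operator $\Psi(y,\rho)$ is unitary. Up to complex conjugation and a change of variable, $\Psi$ is the quantum exponential function of [W1]. From (2.1),
$$\Psi(y,\rho)\Psi(-y,\rho)=\Phi(0)^2e^{\pi iy^2}(1-\rho^2+\bar\alpha\rho),\tag{2.4}$$
$$\Psi(y-ib,-\rho)=\big(1+(1-2\rho^2)q^{-1}e^{2\pi by}\big)\Psi(y,\rho).\tag{2.5}$$

Consider $\mathbb C^3$ with basis $A,B,C$. Let $\sigma$ exchange $A,C$ and kill $B$, and let $\rho$ exchange $B,C$ and kill $A$. A pair of operators is *admissible* if it is a direct sum of copies of this pair $(\rho,\sigma)$ and a zero pair. The following is a pentagon form of the exponential equation of [W1]. We give a direct proof for all $b$.

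**Proposition 2.3.** *If $(\rho,\sigma)$ is admissible and commutes with $p,x$, then*
$$\Psi(p,\rho)\Psi(x,\sigma)=\Psi(x,\sigma)\,\Psi(p+x,\ \alpha\sigma\rho+\bar\alpha\rho\sigma)\,\Psi(p,\rho).$$

*Proof.* For the zero pair this is (2.2). On $\mathbb C^3$ put $s=p+x$ and write arguments as subscripts. The nine matrix entries are the following identities:
$$\begin{aligned}
&AA:\ \Phi_pt_x=t_xt_s\Phi_p,&&BB:\ t_p\Phi_x=\Phi_xt_st_p,\\
&CA:\ t_pr_x=r_xt_s\Phi_p,&&BC:\ r_pt_x=\Phi_xt_sr_p,\\
&BA:\ r_pr_x=\eta^{-1}\Phi_xr_s\Phi_p,&&AB:\ \eta\,t_xr_st_p=r_x\Phi_sr_p,\\
&AC:\ \Phi_pr_x=\eta\,t_xr_sr_p+r_x\Phi_st_p,&&CB:\ r_p\Phi_x=\eta\,r_xr_st_p+t_x\Phi_sr_p,\\
&CC:\ t_pt_x=t_x\Phi_st_p-\eta\,r_xr_sr_p.
\end{aligned}$$
Let $X,P,S$ be $e^{2\pi hx},e^{2\pi hp},e^{2\pi hs}$, and put $\Phi_y^j=\Phi(y+ijh)$. Then $XP=\eta S=\eta^2PX$. Conjugation by $X$ shifts $p$ and $s$ by $ih$, and conjugation by $P$ shifts $x$ and $s$ by $-ih$. We also use
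$$\Phi_p^j\Phi_x^l=\Phi_x^l\Phi_s^{j+l}\Phi_p^j,\qquad|j|,|l|\le1.\tag{2.6}$$
Now $AA$ and $BB$ are cases of (2.6). Moreover $CA=X\cdot AA$, $BC=BB\cdot P$ and $BA=P\cdot CA$. Both sides of $AB$ equal $t_xt_sXPt_p$. By (2.1), the right sides of $AC$, $CB$ and $CC$ are respectively
$$t_xt_sX(1+P^2)t_p=X\Phi_x^1\Phi_s^0\Phi_p^{-1},\qquad t_x(1+X^2)Pt_st_p=\Phi_x^{-1}\Phi_s^0\Phi_p^1P,$$
$$t_x(\Phi_s^0-\eta^4S^2\Phi_s^2)t_p=\Phi_x^1\Phi_s^2\Phi_p^1.$$
Here the superscripts on $\Phi$ denote shifts, and (2.6) turns these expressions into the left sides.

We first justify the computation for large $b$. Let $\mathcal D_R$ be the common domain of the operators $e^{2\pi(ax+a'p)}$ with $|a|,|a'|\le R$. The operators $X,P,S$ map $\mathcal D_R$ into $\mathcal D_{R-h}$. For $|c|\le Q/4$ we have $|\Phi(y+ic)|\le C(1+e^{2\pi|c|y})$. Hence, for $R\le Q/4$ and $|j|\le2$, each $\Phi_y^j$ maps $\mathcal D_R$ into $\mathcal D_{(R-2h)/3}$ and obeys the shift rules there. When $b$ is large, $Q$ is large and $h$ is small, so all the products above are defined on $\mathcal W$. Identity (2.6) on $\mathcal W$ follows from the case of real shifts by analytic continuation.

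Finally, $\Phi,t,r$ are holomorphic in $b$ near the positive axis, and bounded on $\mathbb R$ locally uniformly in $b$. For $y\le0$ this follows from the integral defining $\Phi$, and for $y\ge0$ from the inversion formula. The nine identities are therefore equalities of bounded holomorphic operator functions of $b$. They hold for all $b>0$. ∎

## 3 The quantum group

### 3.1 Letters and chains

A *system of letters* is a family of pairs $(e_i,V_i)$ as follows. The $e_i$ are self-adjoint with $d_{ij}=\{e_i,e_j\}\in\mathbb Z$. The $V_i$ commute with all the $e_j$, and
$$V_i^2=0,\quad V_iV_i^*+V_i^*V_i=1,\quad V_jV_i=\zeta^{d_{ij}}V_iV_j,\quad V_jV_i^*=\zeta^{-d_{ij}}V_i^*V_j\quad(i\ne j).$$
The *sign* of a letter is $\varepsilon_i=V_iV_i^*-V_i^*V_i$. Put
$$a_{ji}=\bar\alpha^{d_{ij}}V_jV_i^*=a_{ij}^*,\qquad\rho_{ij}=a_{ij}+a_{ji},\qquad[j|i]=\Psi(e_j-e_i,\rho_{ij}).$$
The operator $\rho_{ij}$ exchanges $\varepsilon_i$ and $\varepsilon_j$ when they differ, and is zero otherwise. The unitary $[j|i]$ commutes with a third letter $l$ if $d_{li}=d_{lj}$. It commutes with $[m|l]$ if the four letters are distinct and $\{e_j-e_i,e_m-e_l\}=0$.

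**Lemma 3.1.** *For distinct $i,j,l$ let $d=d_{ij}+d_{jl}+d_{li}$. Then $(\rho_{ij},\rho_{jl})$ is admissible, and*
$$a_{lj}a_{ji}=\bar\alpha^d\,a_{li}V_j^*V_j,\qquad a_{ji}a_{lj}=\alpha^d\,a_{li}V_jV_j^*,\tag{3.1}$$
$$[j|i][l|j]=[l|j][l|i][j|i]\quad(d=1),\qquad[l|j][j|i]=[j|i][l|i][l|j]\quad(d=-1).\tag{3.2}$$
*If $d_{ij}=1$, conjugation by $[j|i][i|j]$ carries the letter $j$ to the letter $i$.*

*Proof.* Both operators vanish when the three signs agree. Otherwise $A,B,C$ are the sectors in which the exceptional sign is at $l,i,j$ respectively. Formula (3.1) follows from the relations. Since $a_{lj}a_{ij}=0$, it gives $\rho_{li}=\alpha^d\rho_{lj}\rho_{ji}+\bar\alpha^d\rho_{ji}\rho_{lj}$. As $d=\{e_j-e_i,e_l-e_j\}$, Proposition 2.3 gives (3.2).

For the last assertion use (2.4). The Gaussian carries $e_j$ to $e_i$. The factor $S=1-\rho_{ij}^2+\bar\alpha\rho_{ij}$ satisfies $SV_j=V_iS$, as one checks on the four sign sectors using $\zeta=\bar\alpha^2$. ∎

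A *chain* of length $m$ consists of letters $1,\dots,m$ with $d_{ij}=1$ for $i<j$, together with commuting self-adjoint operators $k$ and $N$. We require that $N$ has integer spectrum and that
$$\{e_i,k\}=1,\qquad[k,V_i]=[N,e_i]=0,\qquad[N,V_i]=V_i.$$

Let $H=L^2(\mathbb R)\otimes\ell^2(\mathbb Z\times\{\pm\})$, with a canonical pair $\{e,k\}=1$ on the first factor and
$$N|m,\pm\rangle=m|m,\pm\rangle,\qquad v|m,-\rangle=|m+1,+\rangle,\qquad v|m,+\rangle=0.$$
Let $\varepsilon$ be the sign of $(e,v)$. The eigenspace of $N-\varepsilon/2$ with eigenvalue $n\in\mathbb Z+\frac12$ is $H_n=L^2(\mathbb R)\otimes\mathbb C^2$. The operators $e,k,N,v$ generate the von Neumann algebra $\mathcal M=\bigoplus_nB(H_n)$.

By the Stone–von Neumann theorem, each letter $i$ of a chain defines a normal representation $\pi_i:(e,k,N,v)\mapsto(e_i,k,N,V_i)$ of $\mathcal M$. Put
$$\pi_{1\dots m}=\operatorname{Ad}\big([m|1]\cdots[2|1]\big)^*\circ\pi_1.$$

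**Lemma 3.2.** *Conjugating $\pi_{1\dots m}$ by $[j+1|j]$ deletes the letter $j+1$ from the chain. Conjugating it by $[j|j+1]^*$ deletes the letter $j$.*

*Proof.* For $j=1$ the first claim is the definition. For $j>1$, the unitary $[j+1|j]$ commutes with $\pi_1(\mathcal M)$ and with $[i|1]$ for $i\ne j,j+1$. By (3.2), $[j+1|j][j+1|1][j|1]=[j|1][j+1|j]$, and the first claim follows. The second follows from the first and the last assertion of Lemma 3.1. ∎

Chains on $X$ and $Y$, with operators $(k',N')$ and $(k'',N'')$, *concatenate* to a chain on $X\otimes Y$. Take $k=k'+k''$ and $N=N'+N''$, keep the letters of $X$, and follow them by the letters $(k'+e_i,\zeta^{N'}V_i)$ obtained from $Y$. The factor $\zeta^{N'}$ is a bosonization twist. It is trivial for the parameters of [WZ].

### 3.2 The Borel part

Define $\Delta=\pi_{12}:\mathcal M\to\mathcal M\,\bar\otimes\,\mathcal M$ using the concatenated chain on $H\otimes H$. By Lemma 3.2, tensor products under $\Delta$ correspond to concatenation. In particular $(\Delta\otimes\mathrm{id})\Delta=\pi_{123}=(\mathrm{id}\otimes\Delta)\Delta$.

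Put $K=e^{2\pi bk}$ and $\mathbf e=\varepsilon e^{2\pi be}$, so that $K\mathbf e=q^2\mathbf eK$. Signs anticommute with the corresponding $\rho_{ij}$. So for $d_{ij}=1$, equation (2.5) gives the following identities on Gaussian vectors:
$$\begin{aligned}[j|i]^*\varepsilon_ie^{2\pi be_i}[j|i]&=\varepsilon_ie^{2\pi be_i}+\varepsilon_je^{2\pi be_j},\\ [j|i]\,\varepsilon_je^{-2\pi be_j}[j|i]^*&=\varepsilon_ie^{-2\pi be_i}+\varepsilon_je^{-2\pi be_j}.\end{aligned}\tag{3.3}$$
Thus $\Delta(K)=K\otimes K$, the operator $N$ is primitive, and $\Delta(\mathbf e)$ is a self-adjoint extension of $\mathbf e\otimes1+K\otimes\mathbf e$.

Let $Z|m,\pm\rangle=|m+1,\pm\rangle$. We can also write
$$\Delta(y)=B(y\otimes1)B^*,\qquad B=[2|1]^*\,e^{2\pi i\,e\otimes k}\,(Z\otimes1)^{-1\otimes N}.\tag{3.4}$$

**Theorem 3.3.** *$(\mathcal M,\Delta)$ is a locally compact quantum group in the sense of [KV].*

*Proof.* We need a right and a left invariant normal semifinite faithful weight. Following the method of [W2], put $\Omega=e^{\pi be}$ and $\psi=\operatorname{Tr}(\Omega\,\cdot\,\Omega)$. We claim that there is a unitary $\tilde B$ on $H\otimes H$ such that
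$$\langle\xi\otimes\upsilon',B^*(\Omega\xi'\otimes\upsilon)\rangle=\langle\overline{\xi'}\otimes\upsilon',\tilde B(\overline{\Omega\xi}\otimes\upsilon)\rangle\qquad(\xi,\xi'\in\operatorname{Dom}\Omega).\tag{3.5}$$
Granting this, sum the squared moduli over orthonormal bases of vectors $\xi'$ and $\upsilon'$. For $\xi\in H_n\cap\operatorname{Dom}\Omega$ we get
$$\psi\big((\mathrm{id}\otimes\omega_\upsilon)\Delta(|\xi\rangle\langle\xi|)\big)=\|\Omega\xi\|^2\|\upsilon\|^2,$$
where $\omega_\upsilon$ is the vector functional. Every positive element of finite weight is a sum of such operators $|\xi\rangle\langle\xi|$. Hence $\psi$ is right invariant.

To prove (3.5), realize $e$ as a coordinate $s$ in the first factor, and $k$ as a coordinate $\kappa$ in the second. The argument $u=e_2-e_1$ of $[2|1]$ acts by
$$(e^{2\pi i\tau u}\Xi)(s,\kappa)=e^{\pi i\tau^2-2\pi i\tau s}\,\Xi(s-\tau,\kappa+\tau).$$
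For $\varphi\in\{\Phi,t,r\}$ and vectors in $\mathcal W$, a change of variable gives
$$\langle\xi\otimes\upsilon',e^{-2\pi i\,e\otimes k}\varphi(u)(\Omega\xi'\otimes\upsilon)\rangle=\langle\overline{\xi'}\otimes\upsilon',\ \varphi^\sharp(y)\,e^{-2\pi is\kappa}(\overline{\Omega\xi}\otimes\upsilon)\rangle,$$
where
$$y=\frac{\partial_s+\partial_\kappa}{2\pi i},\qquad\varphi^\sharp(y)=\int\hat\varphi(\tau)\,e^{\pi i\tau^2-\pi b\tau}e^{2\pi i\tau y}\,d\tau.$$
We have $\hat t(\tau)=e^{-2\pi h\tau}\hat\Phi(\tau)$ and $\hat r(\tau)=\hat t(\tau+ih)$. Therefore (2.3) gives
$$\Phi^\sharp=\bar t,\qquad t^\sharp=\bar\Phi,\qquad r^\sharp=\bar\alpha\,\bar r.$$

It remains to follow the discrete labels, using $a_{21}=\bar\alpha\,\zeta^Nv^*\otimes v$. On $|m,\pm\rangle\otimes|m',\mp\rangle$, the partial transpose replaces $m$ by $m-m'$ and acts by the unimodular function $t^\sharp$. It maps the pair
$$|m,-\rangle\otimes|m',-\rangle,\qquad|m+1,+\rangle\otimes|m'+1,+\rangle$$
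to the pair
$$|m-m',-\rangle\otimes|m',-\rangle,\qquad|m-m',+\rangle\otimes|m'+1,+\rangle$$
by a matrix with diagonal entries $\bar t$ and off-diagonal entries $i\bar\alpha\zeta^{m-m'-1}r^\sharp$ and $i\alpha\zeta^{m'-m}r^\sharp$. The two phases multiplying $\bar r$ have product $-\zeta^{-1}\bar\alpha^2=-1$, so this matrix is unitary. This proves (3.5) on a core, and hence in general.

Finally, $(e,k,N,v)\mapsto(e-k,-k,-N,\zeta^{-N}v)$ defines an anti-automorphism $\mathsf R$ of $\mathcal M$. The composite of $\mathsf R\otimes\mathsf R$ with the flip sends $[2|1]$ to $[1|2]$, and $\pi_1(y)$ to $\pi_2(\mathsf Ry)$. By Lemma 3.2 it sends $\Delta(y)$ to $\Delta(\mathsf Ry)$. So $\psi\circ\mathsf R$ is left invariant. ∎

### 3.3 The double and its representations

Let $\mathbb D_b$ be the Drinfeld double of $(\mathcal M,\Delta)$. It is a locally compact quantum group [BV], and its unitary representations are the Yetter–Drinfeld pairs of representations of its two Borel subgroups ([Ro, Prop. 7.13]; see also [DR]). The algebra $\mathcal M$ is the group von Neumann algebra of one of these closed subgroups.

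We only need representations which are normal on $\mathcal M$. These include the regular representation. With a suitable convention for the order of the legs, they are the following objects.

**Definition 3.4.** A *representation* on $X$ is a normal unital representation $\pi$ of $\mathcal M$ together with a unitary $c\in\mathcal M\,\bar\otimes\,B(X)$ such that
$$(\Delta\otimes\mathrm{id})c=c_{13}c_{23},\qquad c\,(\mathrm{id}\otimes\pi)\Delta(y)=(\mathrm{id}\otimes\pi)\Delta^{op}(y)\,c.\tag{3.6}$$
The leg $\mathcal M$ of $c$ is labelled $0$. On $X\otimes Y$ we take $(\pi_X\otimes\pi_Y)\Delta$ and $c^Y_{0Y}c^X_{0X}$.

For $s\in\mathbb R$, the *twist* $X^{(s)}$ is obtained by replacing $k$ by $k+s$ and $c$ by $e^{-2\pi isk_0}c$. It is the tensor product of $X$ with a character of $\mathbb D_b$.

Take a chain of length $m\ge2$ on $X$ and a number $z=e^{-2\pi i\theta}$. On $H\otimes X$ introduce the letters
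$$0^+=(e_0+k,\ \zeta^Nv_0),\qquad0^-=(e_0-k,\ z\zeta^{-N}v_0).$$
Each of them forms a system together with $1,\dots,m$. Put
$$\Gamma=e^{2\pi ik_0k}(z\zeta^{-N})^{N_0},\qquad R=[0^-|1][0^+|m],\qquad c=R^*\Gamma.\tag{3.7}$$

**Proposition 3.5.** *The pair $(\pi_{1\dots m},c)$ is a representation.*

*Proof.* Conjugation by $\Gamma$ carries the concatenated chain on $H\otimes X$ to the chain $(0^-,1,\dots,m)$. By Lemma 3.2, $[0^-|1]^*$ deletes $0^-$, and $[0^+|m]^*$ then appends $0^+$. This is the second identity of (3.6).

For the first identity, let $0,0'$ be the letters of the chain on $H\otimes H$. Since $[0'|0]=[0'^\pm|0^\pm]$, relation (3.2) gives
$$(\Delta\otimes\mathrm{id})R=[0'^-|1][0^-|1]\,[0'^+|m][0^+|m].$$
Also $(\Delta\otimes\mathrm{id})\Gamma=\Gamma_{13}\Gamma_{23}$. Moving $\Gamma_{13}$ to the right gives
$$c_{13}c_{23}=\big([0'^-|1][0'^+|m]\,[0^-|1][0^+|m]\big)^*\,\Gamma_{13}\Gamma_{23}.$$
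The two middle factors commute, because $m\ne1$ and $\{e_0-k-e_1,\,e_{0'}+k-e_m\}=0$. ∎

We call these *chain representations* with parameter $\theta$.

## 4 Principal series and Whittaker form

### 4.1 Definitions

An irreducible chain of length two acts on $L^2(\mathbb R)\otimes\mathbb C^4$. It is determined by the scalars
$$\lambda=e_2-e_1-k,\qquad w=N-\tfrac12(\varepsilon_1+\varepsilon_2)\in\mathbb Z.$$
The corresponding representation is the *principal series* $\Pi^w_{\lambda,\theta}$.

An irreducible chain of length three acts on $L^2(\mathbb R^2)\otimes\mathbb C^8$, since the bracket on $e_1,e_2,e_3,k$ is nondegenerate. It is determined by $n=N-\frac12\sum\varepsilon_i\in\mathbb Z+\frac12$. The corresponding representation is the *Gelfand–Graev representation* $\mathcal G^n_\theta$.

**Proposition 4.1.** *On $\mathcal W\otimes\mathbb C^4\subset\Pi^w_{\lambda,\theta}$, the operators $K$ and*
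$$\mathbf e=\varepsilon_1e^{2\pi be_1}+\varepsilon_2e^{2\pi be_2},\qquad\mathbf f=\varepsilon_1e^{-2\pi b(k+e_1)}+\varepsilon_2e^{2\pi b(k-e_2)}$$
*satisfy the relations of $\mathcal U_q(\mathfrak{sl}(2,\mathbb R))$ for the rescaled generators:*
$$K\mathbf e=q^2\mathbf eK,\qquad K\mathbf f=q^{-2}\mathbf fK,\qquad[\mathbf e,\mathbf f]=(q^{-1}-q)(K-K^{-1}).$$
*The representation $\pi$ provides a self-adjoint extension of $\mathbf e$. There is a self-adjoint extension of $\mathbf f$ for which $c$ has the form of the universal $R$-operator,*
$$c=\Psi\big(\tfrac1{2\pi b}\log|\mathbf e_0\otimes\mathbf f|,\ \rho\big)^*\,\Gamma,$$
*where $\rho^2$ is the projection onto $\mathbf e_0\otimes\mathbf f<0$. The eigenspace $N=w+1$ is $\mathcal P_\lambda$.*

*Proof.* Multiplying out gives $\mathbf f\mathbf e=qK+q^{-1}K^{-1}+2\varepsilon_1\varepsilon_2\cosh2\pi b\lambda$, and the same formula for $\mathbf e\mathbf f$ with $q$ inverted. The claim about $\pi$ is (3.3).

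Write $R=[0|\tilde1][0|\tilde2]$, where $0=(e_0,v_0)$ and $\tilde1,\tilde2$ are letters on $\Pi$ with $e_{\tilde1}=e_1+k$ and $e_{\tilde2}=e_2-k$. Then $d_{\tilde2\tilde1}=1$, and (3.2) gives $R=\operatorname{Ad}[\tilde1|\tilde2]\big([0|\tilde1]\big)$. The second formula of (3.3) now gives the claim about $\mathbf f$.

Finally, realize $k=-x$, $e_1=\frac{x-\lambda}2-p$ and $e_2=\frac{\lambda-x}2-p$. For $\varepsilon_1=\varepsilon_2=1$ we obtain exactly the operators defining $\mathcal P_\lambda$ in [Ip, §4]. ∎

### 4.2 Whittaker form

Every representation can be written as $X=\bigoplus_n\mathrm{Wh}_n\otimes H_n$, with $\mathcal M$ acting on the second factors. Call $\mathrm{Wh}=\bigoplus_n\mathrm{Wh}_n$ its *Whittaker space*. Let $X$ also denote the letter $(\pi(e),\pi(v))$. The representation has *Whittaker form* $(\theta,\mathcal Q)$ if
$$c=\big([0^-|X]\ \mathcal Q(e_0-\pi(e))\ [0^+|X]\big)^*\,\Gamma.\tag{4.1}$$
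Here $\mathcal Q(u)$ is a strongly continuous family of unitaries on $\mathbb C^2\otimes\mathrm{Wh}$ preserving $\varepsilon_0/2+n$, and $\mathbb C^2$ is the sign space of the leg $0$.

All the other factors of (4.1) lie in $\mathcal M\,\bar\otimes\,\pi(\mathcal M)$. So, for fixed $\theta$, the intertwiners are the degree-preserving maps of Whittaker spaces which intertwine all $\mathcal Q(u)$. The parameter $\theta$ is an invariant, because in our examples $e^{2\pi isk_0}ce^{-2\pi isk_0}\to\Gamma$ as $s\to+\infty$.

For an operator $s$ on $\mathrm{Wh}$, abbreviate $\Psi(y,v_0s+v_0^*s^*)$ to $\Psi(y;s)$. Put $\varpi_w=z\zeta^{-2w}$.

**Proposition 4.2.** (a) *$\mathcal G^n_\theta$ has Whittaker space $L^2(\mathbb R)\otimes\mathbb C^4$. Here $\mathbb C^4$ has an orthonormal basis $\iota,\ s_3\iota,\ s_1\iota,\ s_3s_1\iota$ of degrees $n+1,n,n,n-1$, where $s_1^2=s_3^2=0$ and $s_1s_3=\zeta s_3s_1$. Its Whittaker form is*
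$$\mathcal Q(u)=\Psi(u-p;s')\,\Psi(u+x;s_1)\,\Psi(u+p;s_3),\tag{4.2}$$
*where $s'$ is the multiple of $s_3$ given by $s'\iota=\varpi_{n+1/2}\,s_3\iota$ and $s's_1\iota=\varpi_{n-1/2}\,s_3s_1\iota$.*

(b) *$\Pi^w_{\lambda,\theta}$ has a Whittaker space with basis $\iota,s\iota$ of degrees $w\pm\frac12$, and*
$$\mathcal Q(u)=\Psi(u+\lambda;\varpi_ws)\,\Psi(u-\lambda;s).$$

*Proof.* (a) Conjugate by $[3|2][1|2]^*$. This commutes with $\Gamma$ and turns $\pi$ into $\pi_2$. By (3.2), conjugation by $[1|2]^*$ turns $R$ into $[0^-|2][0^-|1][0^+|3]$. Conjugation by $[3|2]$ then fixes $[0^-|1]$ and turns $[0^+|3]$ into $[0^+|3][0^+|2]$.

Since $\{e_3-e_2,e_{0^-}-e_2\}=1$, Proposition 2.3 and (3.1) show that it turns $[0^-|2]$ into
$$[0^-|2]\ \Psi\big(e_{0^-}+e_3-2e_2,\ \zeta^{\varepsilon_2}a_{0^-3}+\zeta^{-\varepsilon_2}a_{30^-}\big).$$
Now put
$$u=e_0-e_2,\quad p=e_2-e_3+k,\quad x=e_2-e_1-k,\quad s_3=\bar\alpha\zeta^NV_3^*,\quad s_1=\alpha z\zeta^{-N}V_1^*.$$
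The operators $p,x,s_1,s_3$ commute with $e_2,k,V_2,V_2^*$, and they satisfy $\{p,x\}=1$ and $s_1s_3=\zeta s_3s_1$. The degree is $N-\varepsilon_2/2=n+(\varepsilon_1+\varepsilon_3)/2$, and $\iota$ has $\varepsilon_1=\varepsilon_3=1$. Moreover $a_{0^+3}=v_0s_3$, $a_{0^-1}=v_0s_1$, and
$$\zeta^{\varepsilon_2}a_{0^-3}=z\zeta^{-1-2N+\varepsilon_2}v_0s_3=z\zeta^{-2n-\varepsilon_1}v_0s_3.$$
This gives (4.2).

(b) Call the two letters $2,3$ and perform only the second conjugation. Then $p=-\lambda$, and $2N-\varepsilon_2=2w-1$ on the range of $s_3$. ∎

For the principal series, the diagonal entries of $\mathcal Q(u)$ at $\varepsilon_0=+,-$ are therefore
$$\begin{aligned}&\Lambda_\lambda(u),\quad(1-\bar\varpi_we^{4\pi hu})\Lambda_\lambda(u+ih)&&\text{on }\iota,\\&(1-\varpi_we^{4\pi hu})\Lambda_\lambda(u+ih),\quad\Lambda_\lambda(u)&&\text{on }s\iota.\end{aligned}\tag{4.3}$$
The off-diagonal entries are $ie^{2\pi hu}\Lambda_\lambda(u+ih)(\varpi_w^{\pm1}e^{2\pi h\lambda}+e^{-2\pi h\lambda})$. They do not vanish for $\lambda>0$. Since $\Lambda_\lambda$ determines $\lambda^2$, the principal series with $\lambda>0$ are irreducible and pairwise inequivalent.

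## 5 Decomposition of the Gelfand–Graev representations

**Theorem 5.1.** *Let $w\in\mathbb Z$ and $n=w+\frac12$. Then*
$$\mathcal G^n_\theta\simeq\int_{\mathbb R_+}^\oplus\big(\Pi^{w+1}_{\lambda,\theta}\oplus\Pi^w_{\lambda,\theta}\big)\,d\lambda\ \oplus\bigoplus_{j\in J(w,\theta)}D^w_j.$$
*Here $D^w_j$ has a one-dimensional Whittaker space, in degree $n$, and Whittaker form*
$$\mathcal Q(u)=\operatorname{diag}\big(\Lambda_{i\nu}(u),\ \Lambda_{i(h-\nu)}(u)\big),\qquad\nu=b(j-\tfrac12)\in(0,h).$$

In particular the $D^w_j$ exist, and they are irreducible and inequivalent to each other and to the principal series. In the proof we write $\varpi=\varpi_w$ and $\varpi'=\varpi_{w+1}=\zeta^{-2}\varpi$.

### 5.1 The continuous part

**Lemma 5.2.** *Let $X,X'$ be representations, and let $P,P'$ be the projections onto their $H_m$-isotypic parts. Suppose a unitary $T:PX\to P'X'$ intertwines $\mathcal M$ and the compressions of $c$. Then the subrepresentations generated by $PX$ and $P'X'$ are equivalent.*

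*Proof.* We use two standard facts. In any representation, the slices $(\omega\otimes\mathrm{id})c$ have as closure a nondegenerate $C^*$-algebra $\mathfrak A$ [Ku]. The products $(y'\otimes1)\Delta^{op}(y)$ span a $\sigma$-weakly dense subspace of $\mathcal M\,\bar\otimes\,\mathcal M$ [KV].

Let $G$ be a closed $\mathcal M$-invariant subspace. By (3.6), each operator $(y'\otimes1)(\mathrm{id}\otimes\pi)\Delta^{op}(y)$ maps $c(H\otimes G)$ into $H\otimes\overline{\mathfrak AG}$. By density, so does each $1\otimes\pi(y)$. Thus $\overline{\mathfrak AG}$ is the subrepresentation generated by $G$.

Apply this in $X\oplus X'$, with $G$ the graph of $T$. The two compressions of every element of $\mathfrak A$ are intertwined by $T$. Since $\mathfrak A$ is a $*$-algebra, $\overline{\mathfrak AG}$ is the graph of an isometry. This isometry is the required equivalence. ∎

We compute the compression of (4.2) to degree $n+1$, writing arguments as subscripts. At $\varepsilon_0=+$ it is $Q(u)$. At $\varepsilon_0=-$ it is
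$$t_{u-p}t_{u+x}t_{u+p}-\bar\varpi'\,r_{u-p}\Phi_{u+x}r_{u+p}=(1-\bar\varpi'e^{4\pi hu})\,Q(u+ih).$$
Here we used $r_{u-p}\Phi_{u+x}r_{u+p}=e^{4\pi hu}t_{u-p}t_{u+x}t_{u+p}$. To see this, continue the identity
$$t_{u-p}e^{2\pi isp}\,\Phi_{u+x}\,e^{-2\pi isp}t_{u+p}=t_{u-p}\Phi_{u+x+s}t_{u+p}$$
from real $s$ to $s=ih$. Both sides are bounded and holomorphic in the strip. In the same way, the compression to degree $n-1$ has entries $(1-\varpi e^{4\pi hu})Q(u+ih)$ and $Q(u)$.

The family $Q(u)$ is bounded and holomorphic for $0\le\operatorname{Im}u\le h$, so Theorem 2.1 also carries $Q(u+ih)$ to $\Lambda_\lambda(u+ih)$. Compare with (4.3) and apply Lemma 5.2. The parts of degree $n+1$ and $n-1$ generate subrepresentations
$$Y^+\simeq\int^\oplus_{\mathbb R_+}\Pi^{w+1}_{\lambda,\theta}\,d\lambda,\qquad Y^-\simeq\int^\oplus_{\mathbb R_+}\Pi^w_{\lambda,\theta}\,d\lambda.$$
These direct integrals are indeed generated by either degree, because their off-diagonal entries are injective. Since $Y^+$ has no part of degree $n-1$, it is orthogonal to $Y^-$.

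The orthogonal complement of $Y^+\oplus Y^-$ lives in degree $n$. By the same injectivity, its Whittaker space is
$$\mathcal K=\{\xi\in\mathrm{Wh}_n:\ \text{the entries }\mathrm{Wh}_n\to\mathrm{Wh}_{n\pm1}\text{ of every }\mathcal Q(u)\text{ annihilate }\xi\}.$$

### 5.2 The discrete part

Write $\xi=f\,s_3\iota+g\,s_1\iota$ with $f,g\in L^2(\mathbb R)$, and apply (4.2).

For the input $\varepsilon_0=+$, put
$$C_0=it_{u+x}r_{u+p}f+ir_{u+x}\Phi_{u+p}g,\qquad C_1=\Phi_{u+x}t_{u+p}f.$$
The output has the components
$$\iota:\ \ t_{u-p}C_0+i\bar\varpi'r_{u-p}C_1,\qquad s_1\iota:\ \ \Phi_{u-p}\big(t_{u+x}\Phi_{u+p}g-r_{u+x}r_{u+p}f\big).\tag{5.1}$$
For the input $\varepsilon_0=-$, put
$$C_0'=it_{u+x}r_{u+p}g+i\zeta r_{u+x}\Phi_{u+p}f,\qquad C_1'=\Phi_{u+x}t_{u+p}g.$$
The output has the components
$$s_3s_1\iota:\ \ t_{u-p}C_0'+i\varpi r_{u-p}C_1',\qquad s_1\iota:\ \ t_{u-p}C_1'+i\bar\varpi r_{u-p}C_0'.\tag{5.2}$$

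**Lemma 5.3.** *Regard $f,g$ as functions of $p$. Then $\xi\in\mathcal K$ if and only if, in the sense of Lemma 2.2,*
$$\begin{aligned}g(p+ih)&=-(e^{2\pi hp}+\bar\varpi'e^{-2\pi hp})f(p),\\ f(p+ih)&=-\bar\zeta\,(e^{2\pi hp}+\varpi e^{-2\pi hp})\,g(p).\end{aligned}\tag{5.3}$$

*Proof.* Fix $u$, and put $f_u=t_{u+p}f$ and $g_u=\Phi_{u+p}g$. Note that $e^{2\pi hp}f_u\in L^2$. The operator $e^{-2\pi hp}$ shifts $x$ by $ih$. So the first component of (5.1) vanishes exactly when, as functions of $x$,
$$(\Phi_{u+x}f_u)(\cdot+ih)=-\varpi'\,t_{u+x}\big(e^{2\pi hp}f_u+e^{2\pi hx}g_u\big).$$
Divide by $\Phi_{u+x}$, using Lemma 2.2. We obtain the equivalent identity
$$(e^{2\pi hp}+\bar\varpi'e^{-2\pi hp})f_u+e^{2\pi hx}g_u=0,$$
understood weakly against $\mathcal W$. Now read it in the variable $p$, which $e^{2\pi hx}$ shifts by $ih$, and divide by $\Phi_{u+p}$. This gives the first equation of (5.3). The second comes from (5.2) in the same way. ∎

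Define $\nu_0,\nu_0'\in(0,b]$ and an integer $L\ge0$ by
$$\varpi=-e^{-4\pi ih\nu_0},\qquad\nu_0+\nu_0'=h-(L-1)b.$$
The numbers $\nu_l=\nu_0+lb$ with $0\le l<L$ are all the elements of $\nu_0+b\mathbb Z$ in $(0,h)$. Equivalently, the numbers $\frac12+\nu_l/b$ are the elements of $J(w,\theta)$. The coefficients in (5.3) vanish at $p\in-i(\nu_0'+b\mathbb Z)$ and at $p\in-i(\nu_0+b\mathbb Z)$ respectively.

**Lemma 5.4.** *The map $\xi\mapsto g$ identifies $\mathcal K$ with the space of functions $g_0(p)P(e^{2\pi bp})$, where $P$ is a polynomial of degree less than $L$ and*
$$g_0(p)=\frac{e^{\pi ip^2+\pi bp}}{\Phi(p+i\nu_0-c_b)\,\Phi(p+ih+i\nu_0'-c_b)}.$$

*Proof.* Let $(f,g)$ solve (5.3). By Lemma 2.2 and Morera's theorem, the equations continue $f$ and $g$ to meromorphic functions on $\mathbb C$. Square integrability excludes real poles, so both are holomorphic on $0\le\operatorname{Im}p\le h$. In $-h\le\operatorname{Im}p<0$, the function $g$ has at most simple poles, at points of $-i(\nu_0+b\mathbb Z)$. Eliminating $f$ gives
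$$g(p+2ih)=-\eta^{-4}e^{-4\pi hp}\big(1-e^{4\pi h(p+i\nu_0)}\big)\big(1-e^{4\pi h(p+ih+i\nu_0')}\big)g(p).\tag{5.4}$$

By (2.1), $g_0$ satisfies the same equation. It has poles at all the points $-i(\nu_0+lb)$ with $l\ge0$, and no zeros in $\operatorname{Im}p<h$. So $g/g_0$ is entire and $2ih$-periodic. It grows at most exponentially, in mean square, in the period strip. By Parseval's identity it is a Laurent polynomial in $e^{2\pi bp}$. Finally,
$$|g_0(p)|\asymp e^{\pi bp}\quad(p\to-\infty),\qquad|g_0(p)|\asymp e^{\pi b(1-2L)p}\quad(p\to+\infty).$$
Hence $g\in L^2$ allows exactly the degrees $0,\dots,L-1$.

Conversely, any such $g$ is holomorphic for $\operatorname{Im}p\ge0$. It satisfies
$$|g(p+ic)|=O\big(e^{(2\pi c-\pi b)|p|}\big)\qquad(p\to\pm\infty),\tag{5.5}$$
locally uniformly in $c$. Define $f$ by the first equation of (5.3). The zeros of $g(p+ih)$ at $p=i(b-\nu_0'+lb)$, $l\ge0$, cancel the zeros of the coefficient in the closed upper half-plane. So $f$ is holomorphic there, and $f\in L^2$ by (5.5). The second equation follows from (5.4). ∎

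*Proof of Theorem 5.1.* It remains to diagonalize $\mathcal Q(u)$ on $\mathcal K$. The poles of $g_0$ in $-h<\operatorname{Im}p<0$ are the simple poles $-i\nu_0,\dots,-i\nu_{L-1}$. The numbers $e^{-2\pi ib\nu_l}$ are distinct, since $0<2\pi b\nu_l<\pi$. So the functionals $\ell_l(\xi)=\operatorname{Res}_{p=-i\nu_l}g$ form a basis of $\mathcal K^*$. Let $\mathcal K_l$ be the common kernel of $\ell_0,\dots,\ell_{l-1}$.

The two diagonal entries $\mathcal Q^\pm(u)$ act unitarily on $\mathcal K$. By (5.1), (5.2) and the vanishing of the first components there, they send $g$ to
$$g^+=\Phi_{u-p}\big(t_{u+x}\Phi_{u+p}g-r_{u+x}r_{u+p}f\big),\qquad g^-=\Phi_{u-p-ih}\,\Phi_{u+x}\,t_{u+p}g.$$

Let $\xi\in\mathcal K_l$, and choose $0<\delta<\min(b,b^{-1},h-\nu_l)$. Let $\varphi$ be either $\Phi_{u+p}g$ or $t_{u+p}g$. By (5.5) and the Paley–Wiener theorem, $e^{-2\pi\nu x}\varphi\in L^2$ for $0\le\nu<\nu_l$. The functions $\Phi_{u+x}-1$ and $t_{u+x}-1$ are bounded and $O(e^{2\pi\delta x})$. Their products with $\varphi$ are therefore holomorphic in $p$ in the strip $-\nu_l-\delta<\operatorname{Im}p<0$. So is $r_{u+x}r_{u+p}f$, because $|r_{u+x}|\le e^{2\pi h(u+x)}$. Modulo functions holomorphic in this strip,
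$$g^+\equiv\Phi(u-p)\Phi(u+p)\,g,\qquad g^-\equiv\Phi(u-p-ih)\Phi(u+p+ih)\,g.$$

Take residues. The operators $\mathcal Q^\pm(u)$ preserve the flag $(\mathcal K_l)$, and they act on $\mathcal K_l/\mathcal K_{l+1}$ by $\Lambda_{i\nu_l}(u)$ and $\Lambda_{i(h-\nu_l)}(u)$ respectively. Being unitary, they preserve the lines $\mathcal K_l\ominus\mathcal K_{l+1}$. These lines are the Whittaker spaces of the $D^w_j$. ∎

## 6 Tensor product decompositions

### 6.1 Reduction to Gelfand–Graev representations

**Theorem 6.1.** *Let $Y_0$ be a subrepresentation of a chain representation $Y$ with parameter $\theta_2$. Then*
$$\Pi^w_{\lambda,\theta_1}\otimes Y_0\simeq\bigoplus_n\mathrm{Wh}_n(Y_0)\otimes\mathcal G^{w+n}_{\theta_1+\theta_2}.$$

*Proof.* Write $\Pi=\Pi^w_{\lambda,\theta_1}$. The concatenated chain on $\Pi\otimes Y$ has letters $1,2$ from $\Pi$ and $3,\dots,m$ from $Y$. Let $(k',N')$ and $(k'',N'')$ belong to the two factors, and put $z_2=e^{-2\pi i\theta_2}$. Moving $\Gamma_Y$ to the right in $c^Yc^\Pi$, we get $c=R^*\Gamma$. Here $\Gamma$ has parameter $\theta_1+\theta_2$, and
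$$R=[0^-|1]\,[0^\circ|2]\,[0^\circ|3]\,[0^+|m],\qquad0^\circ=(e_0+k'-k'',\ z_2\zeta^{N'-N''}v_0).$$
We make three conjugations, each of which commutes with $\Gamma$.

*Step 1.* Conjugate by $[2|3]^*$. This deletes the letter $2$ from $\pi$, and it commutes with the outer factors of $R$. By (3.2) for the triple $(3,2,0^\circ)$, it turns $R$ into $[0^-|1][0^\circ|2][0^+|m]$.

*Step 2.* Put $2'=(e_2+2k'',\ \bar z_2\zeta^{2N''}V_2)$. Then $(1,3,\dots,m,2')$ is a chain, and $[0^\circ|2]=[0^+|2']$. Conjugate by $[2'|m]^*$. This appends the letter $2'$ to $\pi$. By (3.2) for the triple $(m,2',0^+)$, it turns $R$ into $[0^-|1][0^+|2']$.

Direct substitution shows that the product of these two unitaries is
$$[2'|m]^*[2|3]^*=(\pi_2\otimes\mathrm{id})(\Gamma_Y^*c^Y),$$
where $\pi_2$ is given by the letter $2$ and $(k',N')$ on $\Pi$. It therefore commutes with the projection onto $\Pi\otimes Y_0$.

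*Step 3.* Conjugate by $T=[m|3]\cdots[4|3]$. This unitary acts on $Y$ alone, commutes with $R$, and deletes the letters $4,\dots,m$.

We have arrived at the chain representation for $(1,3,2')$. Its operators act on $Y$ only through $\operatorname{Ad}T\circ\pi_Y$, and under this action $TY_0=\bigoplus_n\mathrm{Wh}_n(Y_0)\otimes H_n$. On $\Pi\otimes H_n=L^2(\mathbb R^2)\otimes\mathbb C^8$ the chain is irreducible, and $N-\frac12\sum\varepsilon_i=w+n$. This gives $\mathcal G^{w+n}_{\theta_1+\theta_2}$. ∎

*Proof of parts (1)–(3) of the Main Theorem.* Part (1) is Proposition 4.1. By Theorem 6.1,
$$\Pi^{w_1}_{\lambda_1,\theta_1}\otimes\Pi^{w_2}_{\lambda_2,\theta_2}\simeq\mathcal G^{w+1/2}_\theta\oplus\mathcal G^{w-1/2}_\theta,\qquad\Pi^{w_1}_{\lambda_1,\theta_1}\otimes D^{w_2}_{j_2}\simeq\mathcal G^{w+1/2}_\theta.$$
Theorem 5.1 now gives the two formulas.

Next, every discrete series $D$ occurs in some $\Pi\otimes\Pi'$. So $D\otimes D'$ is contained in $\Pi\otimes(\Pi'\otimes D')\simeq\Pi\otimes\mathcal G$. By Theorem 6.1 this is a direct sum of Gelfand–Graev representations with a common parameter. Hence it is a direct integral of multiples of principal and discrete series. These are irreducible, and they are separated by their degrees and the diagonal entries of $\mathcal Q$. So every projection in the commutant is decomposable, and $D\otimes D'$ is again such a direct integral. ∎

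### 6.2 The regular representation

**Theorem 6.2.** *The regular representation $\mathcal L$ of $\mathbb D_b$ is quasi-equivalent to*
$$\bigoplus_{w\in\mathbb Z}\int^\oplus(\Pi^w_{\lambda,\theta})^{(s)}\,d\lambda\,d\theta\,ds\ \oplus\ \bigoplus_{w\in\mathbb Z}\int^\oplus(D^w_j)^{(s)}\,dj\,ds.$$

*Proof.* For a normal representation $V$ of $\mathcal M$, let $I(V)=H\otimes V\otimes H$ with the iterated coproduct. We also allow the middle factor to be absent, and then write $I$. In this proof, the subscripts $1,2,3$ on generators refer to the tensor factors. Put
$$c=B_{30}A_{01},\qquad A_{01}=e^{2\pi ik_0(k_1-e_1)}(Z_1\zeta^{-N_1})^{N_0}\,[0|1]^*,$$
where $B$ is as in (3.4). This is formula (3.7) for the concatenated chain, with two changes. The scalar $z$ becomes the operator $\mathbf z=Z_1Z_3^{-1}\zeta^{N_2+N_3}$. In $\Gamma$ and $0^-$, the operator $k$ becomes $k+\kappa$, where $\kappa=e_3-e_1-k_2-k_3$.

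The operators $\kappa$ and $\mathbf z$ commute with each other and with the chain. Their joint spectrum is Lebesgue in each eigenspace of $N-\frac12\sum\varepsilon_i$. The fiber over $(\kappa,z)$ is a chain representation twisted by $s=-\kappa/2$. Thus $I(V)$ is a representation, and $I(H)$ is quasi-equivalent to
$$\bigoplus_n\int^\oplus(\mathcal G^n_\theta)^{(s)}\,d\theta\,ds.$$

Let $Y$ be any representation. On $I\otimes Y$ consider $\Theta=c^Y_{3Y}$, which commutes with $A_{01}$. By (3.6), it turns the action of $\mathcal M$ into the action on $H\otimes Y\otimes H$. By (3.4) and (3.6), $B_{30}\Theta B_{30}^*=\Theta\,c^Y_{0Y}$. Therefore
$$\Theta\,(c^Y_{0Y}B_{30}A_{01})=(B_{30}A_{01})\,\Theta,$$
and $I\otimes Y\simeq I(Y)$.

Take $Y=\mathcal L$. By Fell's absorption principle, $I\otimes\mathcal L$ is a multiple of $\mathcal L$. The algebra $\mathcal M$ acts faithfully and normally on $\mathcal L$, so $I(\mathcal L)$ is quasi-equivalent to $I(H)$. Theorem 5.1 finishes the proof. ∎

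This is part (4) of the Main Theorem.

## 7 Remarks on the classical group and the WZW model

**Positive representations.** In part (2) of the Main Theorem, the eigenspace $N=w+2$ of the left side is $\mathcal P_{\lambda_1}\otimes\mathcal P_{\lambda_2}$. On the right side only $\Pi^{w+1}_{\lambda,\theta}$ reaches this weight, and it does so through $\mathcal P_\lambda$. So (1.1) is the top weight space of our formula. It contains no discrete series because $D^w_j$ has only the weights $w$ and $w+1$.

**The classical formula.** Take $w_1=w_2=0$, and relabel $D^{-1}_j$ by $j'=1+\frac1{2b^2}-j$. Apart from the terms $\Pi^{\pm1}$, the decomposition consists of two copies of the continuous spectrum, a series with $j\equiv\theta$, and a series with $j'\equiv-\theta$. This is the shape of the classical decomposition [Pu, Re] into principal, lowest weight and highest weight series, with $\theta$ arbitrary as on the universal cover. The spins are cut off at $\frac12+\frac1{2b^2}$, and the cutoff disappears as $b\to0$. It is in this sense that we regard $\mathbb D_b$ as a quantum universal cover of $SL(2,\mathbb R)$, up to an abelian factor. We do not claim a continuous field of $C^*$-algebras at $b=0$.

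**The WZW model.** Put $\mathsf k=2+b^{-2}$. The range of the discrete series becomes $\frac12<j<\frac{\mathsf k-1}2$. Our list of representations is then the spectrum of [MO] for the $SL(2,\mathbb R)$ WZW model at level $\mathsf k$, with $w$ as the spectral flow and $\theta$ as the eigenvalue of $J^3_0$ modulo $\mathbb Z$. The flow sectors in parts (2) and (3) follow the pattern of the fusion rules proposed in [BN]. The appearance of (1.1) in the extreme sector parallels the relation between maximally flow-violating correlators and Liouville theory [Ri]. These agreements suggest a Kazhdan–Lusztig type equivalence between the two categories, which we have not proved.

## References

- [BN] W. Baron, C. Núñez, *Fusion rules and four-point functions in the AdS₃ WZNW model*, arXiv:0810.2768.
- [BV] S. Baaj, S. Vaes, *Double crossed products of locally compact quantum groups*, J. Inst. Math. Jussieu 4 (2005).
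- [DJM] K. De Commer, G. Janssens, W. Malfait, *Haar measure for totally positive split real semisimple quantum groups of classical type*, arXiv:2610.13213.
- [DR] J. De Ro, *Equivariant Eilenberg–Watts theorems for locally compact quantum groups*, arXiv:2510.06206.
- [DSSV] K. De Commer, G. Schrader, A. Shapiro, C. Voigt, *Quantum $SL^+(N,\mathbb R)$ as a locally compact quantum group*, arXiv:2512.21579.
- [FKV] L. Faddeev, R. Kashaev, A. Volkov, *Strongly coupled quantum discrete Liouville theory I*, Comm. Math. Phys. 219 (2001).
- [GKK] W. Groenevelt, E. Koelink, J. Kustermans, *The dual quantum group for the quantum group analog of the normalizer of $SU(1,1)$ in $SL(2,\mathbb C)$*, IMRN (2010).
- [Ip] I. C. H. Ip, *On tensor product decomposition of positive representations of $\mathcal U_{q\tilde q}(\mathfrak{sl}(2,\mathbb R))$*, arXiv preprint (2015).
- [Ka] R. Kashaev, *The quantum dilogarithm and Dehn twists in quantum Teichmüller theory*, in: Integrable Structures of Exactly Solvable Two-Dimensional Models of Quantum Field Theory, Kluwer (2001).
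- [KK] E. Koelink, J. Kustermans, *A locally compact quantum group analogue of the normalizer of $SU(1,1)$ in $SL(2,\mathbb C)$*, Comm. Math. Phys. 233 (2003).
- [Ku] J. Kustermans, *Locally compact quantum groups in the universal setting*, Internat. J. Math. 12 (2001).
- [KV] J. Kustermans, S. Vaes, *Locally compact quantum groups in the von Neumann algebraic setting*, Math. Scand. 92 (2003).
- [Ma] D. Mazáč, *Conformal field theory from automorphic forms on a quantum group*, arXiv:2611.06907.
- [MO] J. Maldacena, H. Ooguri, *Strings in AdS₃ and the $SL(2,\mathbb R)$ WZW model I*, J. Math. Phys. 42 (2001).
- [NT] I. Nidaiev, J. Teschner, *On the relation between the modular double of $U_q(\mathfrak{sl}(2,\mathbb R))$ and the quantum Teichmüller theory*, arXiv preprint (2013).
- [PT] B. Ponsot, J. Teschner, *Clebsch–Gordan and Racah–Wigner coefficients for a continuous series of representations of $U_q(\mathfrak{sl}(2,\mathbb R))$*, Comm. Math. Phys. 224 (2001).
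- [Pu] L. Pukánszky, *On the Kronecker products of irreducible representations of the $2\times2$ real unimodular group I*, Trans. Amer. Math. Soc. 100 (1961).
- [Re] J. Repka, *Tensor products of unitary representations of $SL_2(\mathbb R)$*, Amer. J. Math. 100 (1978).
- [Ri] S. Ribault, *Knizhnik–Zamolodchikov equations and spectral flow in AdS₃ string theory*, arXiv:hep-th/0507114.
- [Ro] S. Roy, *The Drinfeld double for $C^*$-algebraic quantum groups*, arXiv:1404.5384.
- [Sc] K. Schmüdgen, *Operator representations of $U_q(\mathfrak{sl}_2(\mathbb R))$*, Lett. Math. Phys. 37 (1996).
- [SS1] G. Schrader, A. Shapiro, *Continuous tensor categories from quantum groups I: algebraic aspects*, arXiv:1708.08107.
- [SS2] G. Schrader, A. Shapiro, *On $b$-Whittaker functions*, arXiv:1806.00747.
- [W1] S. L. Woronowicz, *Quantum exponential function*, Rev. Math. Phys. 12 (2000).
- [W2] S. L. Woronowicz, *Haar weight on some quantum groups*, in: Group 24: Physical and Mathematical Aspects of Symmetries, IOP (2003).
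- [WZ] S. L. Woronowicz, S. Zakrzewski, *Quantum '$ax+b$' group*, Rev. Math. Phys. 14 (2002).
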